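\documentclass[aps,onecolumn,eqsecnum,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Domain walls and the abundance of primordial black holes in a thermal double-well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the overdamped Langevin equation of a Higgs-like field in de Sitter space, keeping both the spatial gradient and the full double-well potential. Let $\nu$ be the growth rate per e-fold at the top of the barrier and $\eps$ the strength of the thermal noise. We prove that, for weak noise, the probability that a comoving point needs more than $N$ e-folds to reach a well is $(\eps^{-1}e^{-\nu N}+e^{-N})e^{o(N)}$. The first term is the exponential tail of the stochastic $\delta N$ formalism. The second comes from domain walls and is missed by the separate-universe approximation. The far tail therefore has exponent $\min(\nu,1)$ instead of $\nu$. At a fixed collapse threshold we obtain the limiting abundance of primordial black holes in closed form, and we discuss its dependence on mass. Finally, we show that a cubic term and a weak periodic force leave the tail law unchanged.
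\end{abstract}
\maketitle

\section{Introduction}

Inflation does not last equally long everywhere, and the rare regions where it lasts much longer than average may collapse to primordial black holes (PBHs) \cite{Hawking}. In the stochastic $\delta N$ formalism the local number of e-folds is a first-passage time \cite{VS}, so the abundance of PBHs is a tail probability. When the field is coupled to a heat bath, as in warm inflation \cite{Berera}, the noise is thermal.

Li and Zhu \cite{LZ} applied this idea to the finite-temperature Higgs potential. They started from a Langevin equation with a gradient term and a quartic coupling, closed it mode by mode with an effective potential, and treated $\delta N$ as Gaussian. This gave a log-normal law for $1+h=e^{\delta N}$ and a peaked mass spectrum, whose light end was cut off by a damping factor inserted by hand. PBHs from a thermally released hilltop field were also studied in Ref.~\cite{Dimopoulos}, and a non-Gaussian bath with linear response in Ref.~\cite{GK}.

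Much more is known when the gradient is dropped and each patch evolves as a separate universe. The tail of $\delta N$ is then exponential \cite{Pattison}. Near a hilltop with growth rate $\nu$, $\delta N$ is the logarithm of a Gaussian variable and the tail is $e^{-\nu\delta N}$ \cite{Atal,Tomberg23}. Rigorous versions exist for finite-dimensional diffusions \cite{Bakhtin,BPG}, and Tomberg has recently solved a hilltop with a reflecting boundary behind it \cite{Tomberg26}. Gradients are less well understood. Briaud, Kawaguchi and Vennin \cite{BKV} included them through the linear evolution of field differences between patches, and found that they damp the tails in their examples, which have no second vacuum. Lattice simulations show nonlinear structure in the tail around trapped regions \cite{Caravano}. To our knowledge, the tail exponent has not been determined for a field equation that keeps both the gradient and the nonlinear potential.

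We determine it here for the overdamped equation of Ref.~\cite{LZ}. It equals $\min(\nu,1)$, so for $\nu>1$ the separate-universe exponent fails and gradients make the far tail heavier. The mechanism involves the domain walls between the two wells. It is known that thick walls are stretched by the expansion, while thin ones keep a fixed physical width and shrink in comoving coordinates \cite{Vilenkin,BV}. This suggests a tail at least as heavy as $e^{-N}$. The harder part is to show that no other field configuration gives a heavier one. For this we are guided by Kifer's relation between escape rates and unstable directions in finite dimensions \cite{Kifer}.

In Sec.~\ref{dyn} we normalize the equation and collect the estimates that we need. In Sec.~\ref{pbh} we solve it at weak noise, state the tail law, and obtain the abundance and its mass dependence. The tail law is proved in Sec.~\ref{tail}. Section~\ref{pert} deals with symmetry breaking and periodic driving, and Sec.~\ref{concl} with the conclusions and their limits.

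\section{Stochastic dynamics of a field in a double-well potential}\label{dyn}

\subsection{Normalization}

As in Ref.~\cite{LZ}, the Hubble rate $H_0$, the temperature $T<T_C$ and the dissipative coefficient $\Gamma=3rH_0$ are constant, and inertia is neglected. With $k_B=1$ and $a=e^{H_0t}$,
\begin{equation}
(3H_0+\Gamma)\dot\phi-a^{-2}\nabla^2\phi+V'[\phi]=\xi+J(t),\qquad
V=V_0-\tfrac12m^2H_0^2\phi^2-\tfrac12ET\phi^3+\tfrac14\lambda\phi^4 .
\end{equation}
Here $m^2H_0^2=D(T_C^2-T^2)$ and $J$ is a homogeneous external force. Let $y$ be the physical position in units of the freeze-out length $l_F=[(3H_0+\Gamma)H_0]^{-1/2}$. We give the noise a finite correlation volume $V_c$:
\begin{equation}
\EE[\xi(t,y)\xi(t',y')]=2\Gamma TV_c^{-1}K(y-y')\delta(t-t').
\end{equation}
The kernel $K$ is any isotropic, nonnegative, positive-definite Schwartz function with $K(0)=1$, and $V_c=l_F^3\int K$.

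Put $N=H_0t$, $\phi_0=mH_0/\sqrt\lambda$ and $U=\phi/\phi_0$. The equation becomes
\begin{equation}\label{spde}
dU=[LU+F(U)+\eps g(N)]\,dN+\eps\,dB,\qquad L=\nabla_y^2-y\cdot\nabla_y,\qquad F(u)=\nu(u+\kappa u^2-u^3),
\end{equation}
where $\EE[B(N,y)B(N',y')]=\min(N,N')K(y-y')$, $\eps g$ is the rescaled force, and
\begin{equation}
\nu=\frac{m^2}{3(1+r)},\qquad \kappa=\frac{3ET}{2mH_0\sqrt\lambda},\qquad
\eps^2=\frac{2\Gamma T}{V_c(3H_0+\Gamma)^2H_0\phi_0^2}.
\end{equation}
Neglecting inertia requires $\nu\ll3(1+r)$, which allows $\nu>1$ when dissipation is strong.

The field starts near the top of the barrier, $U(0,y)=\eps A_0$. Throughout, $\nu>0$, $\kappa^2<3$, $A_0$, $K$ and the bounded function $g$ are fixed, and $\eps\to0$. The wells lie at $u_\pm=(\kappa\pm\sqrt{\kappa^2+4})/2$, and
\[
\sup F'=\nu_*\equiv\nu(1+\kappa^2/3)<2\nu .
\]
Positive constants $c,C$ may change from line to line and may depend on auxiliary parameters, but never on $\eps$ or $N$.

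Let $\gamma$ be the standard Gaussian measure on $\mathbb R^3$, and write $\av f=\int f\,d\gamma$ and $\|f\|^2=\av{f^2}$. Thus $\av\cdot$ is a spatial average over one patch, while $\EE$ and $\PP$ refer to the noise. Around the comoving point $x$ the field is $U_x(N,y)=U(N,y+e^Nx)$, and the coarse-grained field is $\bar U_x=\av{U_x}$. The local number of e-folds is
\begin{equation}
\cN(x)=\inf\{N:\ \bar U_x(N)\notin(b_-,b_+)\}.
\end{equation}
The exit values $u_-<b_-<0<b_+<u_+$ are fixed and close to the wells, as specified in Eq.~(\ref{bpm}). We omit $x$ when $x=0$.

\subsection{Known results}

Equation (\ref{spde}) is a dissipative reaction--diffusion equation with smooth additive noise. By the standard theory \cite{DPZ} it has a unique solution, which is strong Markov, is differentiable with respect to shifts of the noise, and obeys It\^o's formula for $\|\cdot\|^2$. Its law is invariant under comoving translations. Two solutions with the same noise preserve their order, and their distance satisfies
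\begin{equation}\label{lip}
\|U(N)-U'(N)\|\le e^{\nu_*(N-s)}\|U(s)-U'(s)\|,\qquad N\ge s .
\end{equation}
It\^o's formula also gives $\sup_N\EE\|U(N)\|^2\le C$. A \emph{deterministic solution} is a solution of $\partial_Nv=Lv+F(v)$.

We use the following facts about Gaussian measures \cite{Bogachev}. The operator $L$ is self-adjoint on $L^2(\gamma)$, with $\av{fLf}=-\|\nabla f\|^2$ and spectrum $0,-1,-2,\dots$. Hence the Poincar\'e inequality $\|f-\av f\|\le\|\nabla f\|$ holds, and $H^1(\gamma)$ is compactly embedded in $L^2(\gamma)$. Gross's logarithmic Sobolev inequality \cite{Gross} is equivalent to
\begin{equation}\label{ls}
\av{pf^2}-\mu\|\nabla f\|^2\le\tfrac\mu2\|f\|^2\ln\av{e^{2p/\mu}}
\end{equation}
for $\mu>0$ and functions $p$ bounded above. Finally, a functional $\Psi$ of Gaussian noise that is Lipschitz in the Cameron--Martin directions satisfies Pisier's inequality \cite{Pisier},
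\begin{equation}\label{pisier}
\EE|\Psi-\EE\Psi|\le\sqrt{\pi/2}\;\EE|\mathrm D\Psi| ,
\end{equation}
where $|\mathrm D\Psi|$ is the Cameron--Martin norm of the gradient.

\subsection{Estimates at weak noise}

\begin{lemma}\label{mart}
Let $Y\ge0$ be continuous, and suppose that up to a stopping time $dY\le(2\alpha Y+C\eps^2)ds+dM$, where $M$ is a continuous local martingale with $d[M]\le4\eps^2Y\,ds$. Let $\theta>0$ and $\alpha+\theta\ge0$. The probability that $Y$ reaches $R$ before both the stopping time and the time $N$ is at most
\[
\exp\big\{C\theta N+\theta\eps^{-2}\big(Y(0)-Re^{-2(\alpha+\theta)N}\big)\big\}.
\]
\end{lemma}

\emph{Proof.} The function $\theta_s=\theta e^{-2(\alpha+\theta)s}$ satisfies $\theta_s\le\theta$ and $\theta_s'+2\alpha\theta_s+2\theta_s^2\le0$. By It\^o's formula, $\exp(\theta_sY/\eps^2-C\theta s)$ is a positive supermartingale up to the stopping time. Apply the maximal inequality. $\square$

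We apply this to squared norms $Y=\|f\|^2$ with $dM=2\eps\av{f\,dB}$. The bound on $[M]$ holds because $|K|\le1$. An event is called \emph{negligible} if its probability is at most $e^{-c/\eps^2}$ for small $\eps$. There are two immediate applications.

\emph{Following.} Let $v$ be the deterministic solution that agrees with $U$ at a stopping time. Take $Y=\|U-v\|^2$, $\alpha=\nu_*+1$ and $\theta=1$. For fixed $S,\eta>0$, the event that $\|U-v\|$ reaches $\eta$ within time $S$ is negligible.

\emph{Trapping.} Write $F(U)=p\,(U-u_\pm)$ with $p=-\nu U(U-u_\mp)$. Since $e^{2p}$ is a bounded Lipschitz function of $U$, we have $\frac12\ln\av{e^{2p}}\to F'(u_\pm)<0$ as $\|U-u_\pm\|\to0$. By Eq.~(\ref{ls}) there are $\alpha_0>0$ and $0<d_0<\frac12\min|u_\pm|$ such that $Y=\|U-u_\pm\|^2$ satisfies the hypothesis of Lemma~\ref{mart} with $\alpha=-\alpha_0$ while $Y\le d_0^2$. Take $\theta=\alpha_0$. For fixed $d'<d\le d_0$, the event that a solution within $d'$ of $u_\pm$ reaches distance $d$ within time $2/\eps$ is negligible.

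We require the exit values to satisfy
\begin{equation}\label{bpm}
(u_+-u_-)\,|u_\pm-b_\pm|\le d_0^2/4 .
\end{equation}
Let $U^c$ denote $U$ truncated pointwise to $[u_-,u_+]$, and put $I=(u_-/2,u_+/2)$.

\begin{lemma}\label{quiet}
Fix $S,\eta>0$. Outside a negligible event the following hold up to time $2/\eps$.

(a) $\|U-U^c\|\le\eta$.

(b) On each interval $[nS,(n+1)S]$, $U$ stays within $\eta$ of the deterministic solution started from $U^c(nS)$.

(c) After time $\cN$, $\bar U$ stays outside $I$, on the side where it exited.
\end{lemma}

\emph{Proof.} Let $U^\pm$ be the solutions started from $u_\pm$ with the same noise. Then $U^-\le U\le U^+$, so $|U-U^c|\le|U^+-u_+|+|U^--u_-|$. Trapping gives (a), with any fixed $\eta$. Part (b) follows from (a) with a smaller $\eta$, Eq.~(\ref{lip}), the following estimate and a union bound. For (c), suppose that the exit is at $b_+$. At that time
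\[
\|u_+-U^c\|^2\le(u_+-u_-)\av{u_+-U^c}\le(u_+-u_-)(u_+-b_++\eta).
\]
By Eq.~(\ref{bpm}), $\|U-u_+\|\le2d_0/3$ if (a) is used with small $\eta$. Trapping then keeps $\|U-u_+\|<d_0<u_+/2$. The other side is the same. $\square$

\section{Primordial black holes}\label{pbh}

\subsection{Solution of the field equation at weak noise}

Define
\begin{equation}\label{X}
N_\eps=\frac1\nu\ln\frac1\eps,\qquad A=A_0+\int_0^\infty e^{-\nu s}g(s)\,ds,\qquad
X(x)=A+\int_0^\infty e^{-\nu s}\av{dB(s,\cdot+e^sx)} .
\end{equation}
The field $X$ is Gaussian and homogeneous, with mean $A$ and variance $\sigma^2=\sigma_K^2/2\nu$, where $\sigma_K^2=\iint K(y-y')\,d\gamma\,d\gamma'$. Its covariance is
\[
\int_0^\infty ds\,e^{-2\nu s}\int\frac{d^3q}{(2\pi)^3}\hat K(q)e^{-q^2}e^{ie^sq\cdot(x-x')} .
\]
Substituting $k=e^sq$ gives the dimensionless power spectrum
\begin{equation}\label{spec}
\mathcal P(k)=\frac{k^{-2\nu}}{2\pi^2}\int_0^kq^{2\nu+2}\hat K(q)e^{-q^2}dq .
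\end{equation}

Let $\omega:\mathbb R\to(u_-,u_+)$ be the increasing solution of $\nu z\omega'(z)=F(\omega)$ with $\omega(z)=z+O(z^2)$. Then $\omega(ze^{\nu N})$ is a homogeneous deterministic solution. Put $z_\pm=\omega^{-1}(b_\pm)$. The following theorem extends the finite-dimensional limit law of Ref.~\cite{Bakhtin} to the field equation.

\begin{theorem}\label{limit}
For each $x$, in probability as $\eps\to0$,
\[
\cN(x)-N_\eps\longrightarrow\frac1\nu\ln\frac{z_\pm}{X(x)},
\]
where $\pm$ is the sign of $X(x)$. With probability tending to one, the exit is at $b_\pm$.
\end{theorem}

\emph{Proof.} It suffices to take $x=0$. Let $dZ=[(L+\nu)Z+g]\,dN+dB$ with $Z(0)=A_0$. The variable $e^{-\nu N}Z(N,y)$ is Gaussian with uniformly bounded mean and variance. By the spectral gap of $L$,
\[
\EE\|e^{-\nu N}Z(N)-X\|^2\le\int_0^Ne^{-2\nu s}e^{-2(N-s)}ds+Ce^{-2\nu N}\longrightarrow0 .
\]
The noise cancels in $U-\eps Z$, and
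\[
\frac{d}{dN}\|U-\eps Z\|\le\nu_*\|U-\eps Z\|+C\big(\eps^2\|Z^2\|+\eps^3\|Z^3\|\big).
\]
Fix $S>0$ and put $N_0=N_\eps-S$. Since $\nu_*<2\nu$,
\[
\EE\sup_{N\le N_0}\|U-\eps Z\|\le C\int_0^{N_0}e^{\nu_*(N_0-s)}\eps^2e^{2\nu s}ds\le Ce^{-2\nu S},
\]
with $C$ independent of $S$. Moreover, $e^{-\nu N}\av Z$ is a bounded function plus an $L^2$-bounded martingale. An exit before $N_0$ therefore has probability at most $Ce^{-\nu S}$. Using $|\omega(z)-z|\le Cz^2$, we also get
\[
\limsup_{\eps\to0}\EE\|U(N_0)-\omega(Xe^{-\nu S})\|\le Ce^{-2\nu S}.
\]
Now use the following estimate from time $N_0$, and the pathwise bound (\ref{lip}) for deterministic solutions. For $-S\le s\le S'$,
\[
\|U(N_\eps+s)-\omega(Xe^{\nu s})\|\le e^{\nu_*(S+S')}\|U(N_0)-\omega(Xe^{-\nu S})\|+o(1),
\]
where $o(1)$ is uniform in $s$ and tends to zero in probability. Let $\eps\to0$ and then $S\to\infty$. The right side tends to zero in probability, again because $\nu_*<2\nu$. Almost surely $X\ne0$, and $\omega(Xe^{\nu s})$ crosses $b_\pm$ transversally at $s=\nu^{-1}\ln(z_\pm/X)$. $\square$

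\subsection{Abundance of primordial black holes}

We keep the criterion of Ref.~\cite{LZ},
\begin{equation}
\beta=\PP(h>h_{\rm th}),\qquad 1+h=e^{\cN-N_{\rm cl}},
\end{equation}
where $N_{\rm cl}$ is the exit time with $B=0$. Assume $A>0$. The proof above gives $N_{\rm cl}=N_\eps+\nu^{-1}\ln(z_+/A)+o(1)$. Put $w=(1+h_{\rm th})^{-\nu}$ and $\rho=|z_-|/z_+$. In the limit, $h>h_{\rm th}$ is equivalent to $-\rho Aw<X<Aw$. For a fixed threshold, therefore,
\begin{equation}\label{beta}
\lim_{\eps\to0}\beta=\Phi\Big(-\frac{A(1-w)}\sigma\Big)-\Phi\Big(-\frac{A(1+\rho w)}\sigma\Big),
\end{equation}
with $\Phi$ the standard normal distribution function. This replaces the log-normal formula of Ref.~\cite{LZ}. It decays as $h_{\rm th}^{-\nu}$, in agreement with the logarithmic $\delta N$ relation \cite{Atal,Tomberg23}.

Equation (\ref{beta}) does not give the far tail, because the limits of weak noise and high threshold need not commute. Our main result covers both regimes.

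\begin{theorem}\label{main}
For every $\nu>0$,
\begin{equation}\label{law}
\PP(\cN>N)=\big(\eps^{-1}e^{-\nu N}+e^{-N}\big)\,e^{o(N)},
\end{equation}
where $o(N)/N\to0$ as $\eps\to0$, uniformly for $N_\eps\le N\le1/\eps$.
\end{theorem}

In terms of the threshold, and as long as $N=N_{\rm cl}+\ln(1+h_{\rm th})$ lies in this range,
\begin{equation}\label{betatail}
\beta=\Big[(1+h_{\rm th})^{-\nu}+\frac{\eps^{1/\nu}}{1+h_{\rm th}}\Big]e^{o(N)} .
\end{equation}
The one-variable Langevin equation gives only the first term \cite{BPG}. For $\nu\le1$ the theorem confirms that prediction at logarithmic accuracy. For $\nu>1$ the second term takes over at
\begin{equation}
\delta N_*\simeq\frac{\ln(1/\eps)}{\nu(\nu-1)},
\end{equation}
and beyond this value the separate-universe result is too small by the factor $e^{(\nu-1)(\delta N-\delta N_*)+o(N)}$. For $\eps=10^{-5}$ and $\nu=5$ the formula gives $\delta N_*\simeq0.58$, close to the threshold $\ln1.8$ used in Ref.~\cite{LZ}. This number is only indicative, since the theorem does not fix prefactors.

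\subsection{Dependence on mass}

For horizon entry during radiation domination, $M\propto k^{-2}$. Take $K=e^{-|y|^2/4l^2}$. Equation (\ref{spec}) gives
\begin{equation}
\frac{d\ln\mathcal P}{d\ln k}=-2\nu+\Big[\int_0^1q^{2\nu+2}e^{(1+l^2)k^2(1-q^2)}dq\Big]^{-1},
\end{equation}
which decreases strictly from $3$ to $-2\nu$. The spectrum thus has exactly one maximum. Its position is set by the freeze-out length at the start of the roll.

Reference \cite{LZ} assigns to each scale the abundance computed from the variance of that scale alone. This is a prescription, and here it amounts to replacing $\sigma^2$ by $\mathcal P(k)$ in Eq.~(\ref{beta}). The function $\Phi(-a_1/\sigma)-\Phi(-a_2/\sigma)$, with $0<a_1<a_2$, increases with $\sigma$ while $\sigma^2$ is below the logarithmic mean of $a_1^2$ and $a_2^2$, which exceeds $a_1a_2$. So if $\max\mathcal P\le A^2(1-w)(1+\rho w)$, the prescription gives a single peak, with
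\begin{equation}
-\ln\beta(M)\propto M^{3/2}\quad(M\to\infty),\qquad -\ln\beta(M)\propto M^{-\nu}\quad(M\to0).
\end{equation}
No extra damping factor is needed.

The prescription misses, however, that long modes can bring $X$ close to zero, where short modes have a large effect. Take $\kappa=0$ and $b_-=-b_+$. By Theorem~\ref{limit}, the probability that $\cN(0)-\cN(x)>\ln(1+h_{\rm th})$ tends to $\PP(|X(0)|<w|X(x)|)$. The difference $\Delta=X(x)-X(0)$ is independent of the average of the two values. The event confines this average to an interval of length $2w|\Delta|/(1-w^2)$ at distance $O(|\Delta|)$ from zero. Hence, as $x\to0$,
\begin{equation}\label{contrast}
\PP\big(|X(0)|<w|X(x)|\big)\sim\frac{2w}{\pi(1-w^2)}\frac{\sqrt{\EE\Delta^2}}{\sigma}\,e^{-A^2/2\sigma^2}.
\end{equation}
Since $\mathcal P\propto k^{-2\nu}$ at large $k$, $\EE\Delta^2$ is of order $|x|^{2\min(\nu,1)}$ for $\nu\neq1$. With $M\propto|x|^2$, contrasts above threshold are suppressed at small scales only as $M^{\min(\nu,1)/2}$. Light PBHs cannot therefore be excluded on the ground that such contrasts are exponentially rare.

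\section{Analysis of the tail}\label{tail}

This section proves Theorem~\ref{main}. Put $\Lambda=\min(\nu,1)$ and $Q=\eps^{-1}e^{-\nu N}+e^{-N}$. Fix $0<\delta<\Lambda/4$, with $\delta<1-\nu$ if $\nu<1$. We shall show that, for small $\eps$,
\begin{equation}\label{goal}
c\,e^{-3\delta N}Q\le\PP(\cN>N)\le C\,e^{4\delta N}Q,\qquad N_\eps\le N\le1/\eps .
\end{equation}
This suffices because $\delta$ is arbitrarily small and $N_\eps\to\infty$. In this range a negligible event has probability below $e^{-C'N}$ for any fixed $C'$.

\subsection{The nearly homogeneous stage}

Define $N_\delta=\ln(1/\eps)/(\nu-1+3\delta)$ if $\nu\ge1$, and $N_\delta=1/\eps$ if $\nu<1$.

\begin{lemma}\label{hom}
For each small $\eta>0$ there is $S_0$ such that, outside an exceptional event, $\cN>N$ implies $\|U(s)\|\le\eta$ for all $s\le\min(N-S_0,N_\delta)$. The exceptional event is negligible if $\nu<1$. If $\nu\ge1$, its probability is smaller than every power of $\eps$.
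\end{lemma}

\emph{Proof.} Let $\tau$ be the first time at which $\|U\|=\eta$, and let $Y=\|U-\bar U\|^2$, so that $Y(0)=0$. Write $F(U)-F(\bar U)=p\,(U-\bar U)$. Then
\[
dY\le2\big[\av{p(U-\bar U)^2}-\|\nabla U\|^2\big]ds+\eps^2ds+dM .
\]
The function $(p-\nu)_+$ is bounded, and is at most $C(|U|+|\bar U|)$. Before $\tau$ we thus have $\av{e^{4(p-\nu)_+/\delta}}\le1+C\eta$. Apply Eq.~(\ref{ls}) to $(p-\nu)_+$ with $\mu=\delta/2$, and the Poincar\'e inequality to the rest of the gradient term. For small $\eta$, the bracket is at most $(\nu-1+\delta)Y$.

Use Lemma~\ref{mart} with $\alpha=\nu-1+\delta$. If $\nu<1$, take $\theta=-\alpha$. The event that $Y$ reaches a fixed level $\eta_1^2$ before $\min(\tau,N_\delta)$ is then negligible. If $\nu\ge1$, take $\theta=\delta$. The probability is then at most $\exp(C\delta N_\delta-\delta\eta_1^2e^{2\delta N_\delta})$, which is smaller than every power of $\eps$.

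Outside this event, and with $\eta_1\le\eta/2$, $\tau\le N_\delta$ implies $\eta/2\le|\bar U(\tau)|\le\eta$. The homogeneous deterministic solution started from $\bar U(\tau)$ passes $(b_\pm+u_\pm)/2$ within a time $S_0$ that depends on $\eta$ but not on $\eta_1$. Choose $\eta_1$ so that $e^{\nu_*S_0}\eta_1<\frac14\min|u_\pm-b_\pm|$. Equation (\ref{lip}) and the following estimate give $\cN\le\tau+S_0$ outside a negligible event. $\square$

\subsection{Upper bound}

A long delay is unlikely if the field is very sensitive to one Gaussian component of the noise. Derivatives with respect to the noise were used for one-dimensional exit problems in Ref.~\cite{BPG2}.

Let $G=\av{B(1)}/\sigma_K$, a standard normal variable, and $j(y)=\sigma_K^{-1}\int K(y-y')\,d\gamma(y')$. Then $B=G\min(s,1)j+B'$ with $B'$ independent of $G$. Since $K\ge0$, we have $ce^{-|y|^2}\le j\le1$. The derivative $W=\partial U/\partial G$ solves
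\begin{equation}
\partial_sW=LW+F'(U)W+\eps j\,\mathbf 1_{s<1},\qquad W(0)=0 .
\end{equation}
By the maximum principle, $W$ is positive and bounded on bounded time intervals. For fixed $B'$, therefore, $\bar U(N)$ increases with $G$ and has derivative $\av{W(N)}$. Integrating over the values of $G$ for which $b_-<\bar U(N)<b_+$ gives
\begin{equation}\label{coarea}
\EE\big[\av{W(N)}\mathbf 1_{\cN>N}\big]\le(b_+-b_-)/\sqrt{2\pi}.
\end{equation}
By Jensen's inequality $\av W\ge e^\ell$, where $\ell=\av{\ln W}$. We need a lower bound on the growth of $\ell$. For bounded $\psi\in H^1(\gamma)$ with $\|\psi\|=1$, put
\[
\mathcal R_U(\psi)=\av{F'(U)\psi^2}-\|\nabla\psi\|^2 .
\]

\begin{lemma}\label{picone}
Let $W>0$ be a bounded solution of $\partial_sW=LW+F'(U)W$ on $[s_1,s_2]$, and let $\|U\|\le1+\max|u_\pm|$ there. Then
\begin{equation}\label{p1}
\ell(s_2)\ge\ell(s_1)+\int_{s_1}^{s_2}\av{F'(U)}\,ds .
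\end{equation}
If $s_2-s_1\ge2$, then also
\begin{equation}\label{p2}
\ell(s_2)\ge\ell(s_1)+\int_{s_1}^{s_2}\mathcal R_U(\psi)\,ds-C_\psi ,
\end{equation}
where $C_\psi$ does not depend on $W$, $U$ or the interval.
\end{lemma}

\emph{Proof.} The function $\Theta=\ln W$ solves $\partial_s\Theta=L\Theta+|\nabla\Theta|^2+F'(U)$. Integrating by parts and completing a square, as in Picone's identity,
\[
\partial_s\av\Theta=\|\nabla\Theta\|^2+\av{F'(U)},\qquad \partial_s\av{\psi^2\Theta}\ge\mathcal R_U(\psi).
\]
The first relation gives Eq.~(\ref{p1}). Let $\vartheta(s)$ rise linearly from $0$ to $\pi/2$ during the first unit of time, stay there, and return linearly to $0$ during the last unit. The quantity $\tilde\ell=\sin^2\vartheta\,\av{\psi^2\Theta}+\cos^2\vartheta\,\av\Theta$ equals $\ell$ at both ends. By the Poincar\'e inequality, $|\av{(\psi^2-1)\Theta}|\le\|\psi^2-1\|\,\|\nabla\Theta\|$. Hence
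\begin{align*}
\tilde\ell'&\ge\sin^2\vartheta\,\mathcal R_U(\psi)+\cos^2\vartheta\,\big[\av{F'(U)}+\|\nabla\Theta\|^2\big]
-2|\vartheta'|\cos\vartheta\,\|\psi^2-1\|\,\|\nabla\Theta\|\\
&\ge\sin^2\vartheta\,\mathcal R_U(\psi)+\cos^2\vartheta\,\av{F'(U)}-\vartheta'^2\|\psi^2-1\|^2 .
\end{align*}
The last line differs from $\mathcal R_U(\psi)$ only on two unit intervals, and by a bounded amount. This gives Eq.~(\ref{p2}). To justify the integrations by parts, first replace $W$ by $W+e$ with a constant $e>0$. This replaces $F'(U)$ by $F'(U)W/(W+e)$, and one then lets $e\downarrow0$. $\square$

The next lemma is the central step. Translation invariance forces every inhomogeneous stationary field to have an instability of rate at least one, so we never need to classify the stationary fields.

\begin{lemma}\label{growth}
Outside a negligible event, for all $1\le s_1\le s_2\le1/\eps$ with $s_2<\cN$,
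\[
\ell(s_2)\ge\ell(s_1)+(\Lambda-\delta)(s_2-s_1)-C .
\]
\end{lemma}

\emph{Proof. Step 1: stationary fields.} Let $\mathcal E$ be the set of solutions of $Lf+F(f)=0$ with $u_-\le f\le u_+$ and $b_-\le\av f\le b_+$. It is closed in $L^2(\gamma)$ and bounded in $H^1(\gamma)$, hence compact in $L^2(\gamma)$. Its only constant element is $f=0$, and $\mathcal R_0(1)=\nu$.

If $f\in\mathcal E$ is not constant, some derivative $f_i=\partial_if$ is nonzero. It belongs to $H^1(\gamma)$ because $Lf\in L^2(\gamma)$. Since $\partial_iL=(L-1)\partial_i$,
\begin{equation}
[L+F'(f)]f_i=f_i .
\end{equation}
The Rayleigh quotient of $f_i$ is thus exactly $1$. Truncating and normalizing $f_i$, we obtain for every $f\in\mathcal E$ a bounded $\psi_f$ with $\mathcal R_f(\psi_f)>\Lambda-\delta/4$.

\emph{Step 2: choice of constants.} For bounded $\psi$, $\mathcal R_U(\psi)$ is continuous in $U\in L^2(\gamma)$. Choose $d_f$ so that $\mathcal R_U(\psi_f)\ge\Lambda-\delta/3$ whenever $\|U-f\|\le2d_f$. Cover $\mathcal E$ by finitely many open balls of radii $d_f$, and let $d$ be the smallest of these radii.

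There is $\eta_1>0$ such that a function $v$ lies in one of these balls whenever
\begin{equation}\label{near}
u_-\le v\le u_+,\qquad\|Lv+F(v)\|\le\eta_1,\qquad b_--\eta_1\le\av v\le b_++\eta_1 .
\end{equation}
Otherwise a sequence of counterexamples, being bounded in $H^1(\gamma)$, would have a limit point in $\mathcal E$. Finally, choose $S_1\ge2$ so that $C_{\psi_f}\le\delta S_1/3$ for the finitely many $\psi_f$.

\emph{Step 3: one block.} Let $S=nS_1$ and $\eta=\min(\eta_1,d/2,1)$, and assume the conclusions of Lemma~\ref{quiet}. Consider a block of length $S$, as in part (b) of that lemma, which lies between the times $1$ and $\cN$. Measure time from its start, and let $v$ be the deterministic solution that $U$ follows. Then $u_-\le v\le u_+$.

The equation for $v$ is the gradient flow of $\frac12\|\nabla v\|^2-\av{\int_0^vF}$. The identity for $\partial_s\|v\|^2$ gives $\int_0^1\|\nabla v\|^2ds\le C$, so this energy is at most $C$ at time $1$. It is also bounded below. Therefore $\int_1^\infty\|\partial_sv\|^2ds\le C$, uniformly in the initial value.

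Divide the block into $n$ intervals of length $S_1$. Call an interval slow if $\int\|\partial_sv\|^2ds\le\min(S_1\eta_1^2,d^2/4S_1)$ on it. All but at most $n_0$ intervals are slow, with $n_0$ independent of $n$. In a slow interval, Eq.~(\ref{near}) holds at some time, and $v$ moves by at most $d/2$. So $U$ stays within $2d_f$ of a single center $f$ throughout the interval. By Eq.~(\ref{p2}), $\ell$ gains at least $(\Lambda-2\delta/3)S_1$ there. By Eq.~(\ref{p1}), it loses at most $CS_1$ in any other interval. For $n$ large, the total gain is at least $(\Lambda-\delta)S$.

Add the complete blocks in $[s_1,s_2]$, and use Eq.~(\ref{p1}) on the two remaining pieces. $\square$

To start the estimate, write $W(1)=\eps\int_0^1W^{(s)}ds$, where $W^{(s)}$ is the value at time $1$ of the solution of the equation in Lemma~\ref{picone} started from $j$ at time $s$. Jensen's inequality, Eq.~(\ref{p1}) and $\av{\ln j}>-\infty$ give $\ell(1)\ge\ln\eps-C$ outside a negligible event. Lemma~\ref{growth} and Eq.~(\ref{coarea}) then yield
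\begin{equation}\label{crude}
\PP(\cN>N)\le C\eps^{-1}e^{-(\Lambda-\delta)N},\qquad N_\eps\le N\le1/\eps .
\end{equation}
This is the upper bound in Eq.~(\ref{goal}) if $\nu<1$. It also gives that bound if $\nu\ge1$ and $N\ge\delta^{-1}\ln(1/\eps)$, since then $\eps^{-1}\le e^{\delta N}$.

There remains the case $\nu\ge1$ and $N\le\delta^{-1}\ln(1/\eps)$. Here the exceptional event of Lemma~\ref{hom} has probability much smaller than $e^{-N}$. Take $\eta$ in that lemma so small that $\|U\|\le\eta$ implies $\av{F'(U)}\ge\nu-\delta$. Use Eq.~(\ref{p1}) up to time $\min(N,N_\delta)$ and Lemma~\ref{growth} afterwards. On $\{\cN>N\}$, outside the exceptional events,
\[
\ell(N)\ge\ln\eps+(\nu-\delta)\min(N,N_\delta)+(1-\delta)(N-N_\delta)_+-C .
\]
For $N\le N_\delta$ the right side is $\ln\eps+(\nu-\delta)N-C$. For $N\ge N_\delta$ it equals $(1-\delta)N-3\delta N_\delta-C$, which is at least $(1-4\delta)N-C$. In both cases Eq.~(\ref{coarea}) gives the upper bound in Eq.~(\ref{goal}).

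\subsection{Lower bounds}

By Lemma~\ref{quiet}(c), $\bar U(N)\in I$ implies $\cN>N$ outside a negligible event.

Let $e_1$ be a unit vector. The pair $(X(0),X(e_1))$ is a nondegenerate Gaussian vector because $\mathcal P>0$. The event $X(0)<z_-$, $X(e_1)>z_+$ thus has positive probability. By Theorem~\ref{limit} and Lemma~\ref{quiet}(c),
\begin{equation}\label{signs}
\PP\big(\bar U_0(N)\le u_-/2,\ \bar U_{e_1}(N)\ge u_+/2\big)\ge c,\qquad N_\eps\le N\le1/\eps .
\end{equation}

\emph{The wall term.} On the event in Eq.~(\ref{signs}), $\bar U_x$ crosses $I$ along the segment from $0$ to $e_1$. Gaussian integration by parts gives
\[
|\partial_{x_1}\bar U_x|=e^N|\av{y_1U_x}|\le e^N\|U_x\| .
\]
Integrate along the segment and use translation invariance:
\[
c\le e^N\,\EE\big[\|U(N)\|\mathbf 1_{\bar U(N)\in I}\big]\le Ce^N\big[\PP(\cN>N)+e^{-c/\eps^2}\big].
\]
In the last step we used Lemma~\ref{quiet}(a) and (c), and on the negligible event the Cauchy--Schwarz inequality with $\EE\|U\|^2\le C$. Hence
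\begin{equation}\label{wall}
\PP(\cN>N)\ge ce^{-N},\qquad N_\eps\le N\le1/\eps .
\end{equation}

\emph{The hilltop term.} Let $N_\eps\le N\le N_\delta$, and let $\Psi$ be $\bar U(N)$ truncated to the closure of $I$. Equation (\ref{signs}) and translation invariance show that $\Psi$ takes each of its extreme values with probability at least $c$. So $\EE|\Psi-\EE\Psi|\ge c$.

A unit Cameron--Martin direction is a force $j(s,y)$ with $\int\|j\|^2ds\le1$, because $K(0)=1$. The derivative $W_j$ of $U$ in this direction solves $\partial_sW_j=LW_j+F'(U)W_j+\eps j$. By Eq.~(\ref{ls}),
\[
\partial_s\|W_j\|\le\tfrac12\ln\av{e^{2F'(U)}}\,\|W_j\|+\eps\|j\|,\qquad
\tfrac12\ln\av{e^{2F'(U)}}\le\min\big(\nu_*,\,\nu+C\|U\|\big).
\]
Thus $|\mathrm D\bar U(N)|\le C\eps e^{\nu_*N}$ always. If $\|U(s)\|\le\eta$ for $s\le N-S_0$ and $\eta$ is small, this improves to $C\eps e^{(\nu+\delta)N}$. Almost surely $\mathrm D\Psi$ vanishes unless $\bar U(N)\in I$. Lemmas~\ref{quiet} and \ref{hom} and Eq.~(\ref{pisier}) give
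\[
c\le C\eps e^{(\nu+\delta)N}\PP(\cN>N)+C\eps e^{\nu_*N}\PP(\text{exceptional events}).
\]
The last term tends to zero uniformly for $N\le N_\delta$. Hence
\begin{equation}\label{hill}
\PP(\cN>N)\ge c\,\eps^{-1}e^{-(\nu+\delta)N},\qquad N_\eps\le N\le N_\delta .
\end{equation}

For $N\le N_\delta$, Eqs.~(\ref{wall}) and (\ref{hill}) give the lower bound in Eq.~(\ref{goal}). For $N>N_\delta$, which occurs only if $\nu\ge1$, we have $\eps^{-1}\le e^{(\nu-1+3\delta)N}$. Then $Q\le2e^{-(1-3\delta)N}$, and Eq.~(\ref{wall}) suffices. This completes the proof of Theorem~\ref{main}. $\square$

\section{Double-well with perturbations}\label{pert}

The two perturbations considered in Ref.~\cite{LZ} are already included in Eq.~(\ref{spde}), so their effects can be read off.

\subsection{Symmetry breaking}

The tail law (\ref{law}) does not contain $\kappa$. For $\kappa^2<3$, the cubic term changes neither exponent, nor the crossover at leading order. At a fixed threshold it enters Eq.~(\ref{beta}) only through $\rho=|z_-|/z_+$. Partial fractions in $d\ln z=\nu\,du/F(u)$, with $u_+u_-=-1$, give
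\begin{equation}
z_\pm=b_\pm\Big(1-\frac{b_\pm}{u_+}\Big)^{-1/(1+u_+^2)}\Big(1-\frac{b_\pm}{u_-}\Big)^{-1/(1+u_-^2)} .
\end{equation}
Only the patches that fall into the opposite well are affected, and the limiting abundance changes by at most $\Phi(-A/\sigma)$. When PBHs are rare, $A\gg\sigma$, this is exponentially smaller than the abundance itself.

\subsection{Periodic driving}

Take $g(s)=g_0e^{-\gamma_ds}\cos(\Omega s+\varphi)$ with $\gamma_d\ge0$, so that the force is of the same order as the noise. It enters Theorem~\ref{limit} only through
\begin{equation}
A=A_0+g_0\,\frac{(\nu+\gamma_d)\cos\varphi-\Omega\sin\varphi}{(\nu+\gamma_d)^2+\Omega^2}.
\end{equation}
The shift can have either sign, so the force can raise or lower the abundance, as Ref.~\cite{LZ} proposed. What decides is the phase at the start of the roll. The amplitude of the shift decreases monotonically with $\Omega$, so there is no resonance in this regime. The tail law (\ref{law}) is unchanged, even for an undamped force.

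\section{Conclusion and further discussion}\label{concl}

We have found the first-passage statistics of a thermal double-well field without dropping the gradient or linearizing the potential. At fixed threshold the weak-noise abundance is Eq.~(\ref{beta}). At higher thresholds it is Eq.~(\ref{betatail}), and the far tail has exponent $\min(\nu,1)$. A steeper hilltop cannot make this tail fall faster than $e^{-N}$, because walls occupy a comoving fraction of at least that order. No other configuration gives a slower fall, because translating any inhomogeneous stationary field is an instability of rate one.

One consequence concerns the physical volume that has not yet reached a well. For $\ln(1/\eps)\ll N\le1/\eps$, its mean grows at the rate $3-\min(\nu,1)\ge2$ per e-fold. Separate universes would predict that it shrinks when $\nu>3$.

These are statements about the model (\ref{spde}): a fixed background, a constant temperature, overdamped motion and a noise of finite correlation length. Theorem~\ref{main} has logarithmic accuracy and does not cover $N>1/\eps$. We have taken $h>h_{\rm th}$ as the definition of the abundance, following Ref.~\cite{LZ}, and have not shown that each such region collapses. The regions behind Eq.~(\ref{contrast}) and the second term of Eq.~(\ref{betatail}) lie along walls and are far from spherical. Turning them into a black hole mass function requires the gravity of the walls and a criterion such as the compaction function \cite{Animali}.

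It would be useful to extend the result to motion with inertia, where stationary walls also exist only below a critical thickness \cite{BV}, and to multicomponent Higgs fields. Both extensions need new arguments, since the comparison principle used here is then lost.

\begin{thebibliography}{99}
\bibitem{Hawking} S. Hawking, Mon. Not. R. Astron. Soc. {\bf 152}, 75 (1971); B. J. Carr and S. W. Hawking, ibid. {\bf 168}, 399 (1974).
\bibitem{VS} V. Vennin and A. A. Starobinsky, Eur. Phys. J. C {\bf 75}, 413 (2015).
\bibitem{Berera} A. Berera, Phys. Rev. Lett. {\bf 75}, 3218 (1995).
\bibitem{LZ} X.-B. Li and J.-Y. Zhu, arXiv:1905.01479.
\bibitem{Dimopoulos} K. Dimopoulos, T. Markkanen, A. Racioppi and V. Vaskonen, arXiv:1903.09598.
\bibitem{GK} M. R. Gangopadhyay and N. Kumar, arXiv:2610.36591.
\bibitem{Pattison} C. Pattison, V. Vennin, H. Assadullahi and D. Wands, JCAP 10 (2017) 046; J. M. Ezquiaga, J. Garc\'ia-Bellido and V. Vennin, arXiv:1912.05399.
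\bibitem{Atal} V. Atal, J. Garriga and A. Marcos-Caballero, JCAP 09 (2019) 073.
\bibitem{Tomberg23} E. Tomberg, Phys. Rev. D {\bf 108}, 043502 (2023).
\bibitem{Bakhtin} Y. Bakhtin, arXiv:math/0701569.
\bibitem{BPG} Y. Bakhtin and Z. Pajor-Gyulai, arXiv:1810.05341; Y. Bakhtin and H.-B. Chen, arXiv:1908.11840.
\bibitem{Tomberg26} E. Tomberg, arXiv:2606.09690.
\bibitem{BKV} V. Briaud, R. Kawaguchi and V. Vennin, arXiv:2509.05124.
\bibitem{Caravano} A. Caravano, G. Franciolini and S. Renaux-Petel, arXiv:2604.03628.
\bibitem{Vilenkin} A. Vilenkin, arXiv:hep-th/9402085; A. Linde and D. Linde, arXiv:hep-th/9402115.
\bibitem{BV} R. Basu and A. Vilenkin, Phys. Rev. D {\bf 50}, 7150 (1994).
\bibitem{Kifer} Y. Kifer, Israel J. Math. {\bf 70}, 1 (1990).
\bibitem{DPZ} G. Da Prato and J. Zabczyk, {\it Ergodicity for Infinite Dimensional Systems} (Cambridge University Press, 1996); W. Liu and M. R\"ockner, {\it Stochastic Partial Differential Equations: An Introduction} (Springer, 2015).
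\bibitem{Bogachev} V. I. Bogachev, {\it Gaussian Measures} (American Mathematical Society, 1998).
\bibitem{Gross} L. Gross, Amer. J. Math. {\bf 97}, 1061 (1975).
\bibitem{Pisier} G. Pisier, in {\it Probability and Analysis}, Lecture Notes in Mathematics 1206 (Springer, 1986), p.~167.
\bibitem{BPG2} Y. Bakhtin and Z. Pajor-Gyulai, arXiv:1710.03293.
\bibitem{Animali} C. Animali, P. Auclair, B. Blachier, E. Tomberg and V. Vennin, arXiv:2606.30087.
\end{thebibliography}

\end{document}
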